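# Sustaining Common Belief on Social Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents in a network observe overlapping sets of signals about an unknown state, and they can coordinate only if the state becomes common belief among neighbors. We show that one combinatorial parameter, the *grain* of the network, determines how much confidence can be sustained. The result holds for arbitrary patterns of observation and arbitrary signal spaces. It is an exact characterization when the required confidence is polynomially close to one. At fixed confidence it is exact up to a logarithmic factor, which in general cannot be removed.

As applications, common learning holds on dense random graphs and on non-amenable hyperbolic Cayley graphs. It can fail on the Heisenberg group, and it fails on a graph quasi-isometric to the square grid. The last example answers a question of Rospuskova, Tamuz and Zhang.

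## 1 Introduction

A risky joint action needs more than a shared opinion. Each participant must believe that conditions are favorable, that her partners believe so, and so on. Rubinstein's electronic mail game [12] shows that no finite part of this hierarchy is enough, and Monderer and Samet [10] identified common $q$-belief as the condition that is. Chwe [3] brought the question to social networks, where certainty forces coordination to take place inside cliques.

Burrell and Schoenebeck [2] argued that large networks should do much better, because agents can reason statistically about people they do not see. In their model a state is drawn, types are drawn independently given the state, and each agent sees the types of her neighbors. They introduced factional belief to study this model on general graphs. Behind their work lies a basic question: *on which networks does individual knowledge of the state become common belief?*

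The best answer so far is due to Rospuskova, Tamuz and Zhang [11]. Their agents see the binary signals within distance $r$ and coordinate with their neighbors. They prove that common learning holds under three geometric hypotheses, which the square grid satisfies. They also prove that it fails if the graph has a bottleneck, meaning a long path along which each agent sees boundedly many new signals. They ask for the gap between these conditions to be closed, ask whether common learning is invariant under quasi-isometry, and leave infinite signal spaces open.

Our answer uses the following experiment. Start at an agent and walk through the network, crossing out each of her signals as soon as we meet someone who does not see it. Her *depth* is, in essence, the largest number of separate occasions on which something can be crossed out. The *grain* $\gamma$ of the network is the smallest ratio of an agent's number of signals to her depth.

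### 1.1 Our Contributions

Let $\Delta$ be the maximum degree, and let $M$ be the largest number of signals that one agent sees.

- For every signal structure, confidence $q$ can be sustained if $\log\frac{\Delta M}{1-q}$ is at most a constant times $\gamma$. If $\log\frac1{1-q}$ is a fixed fraction of $\gamma$ and $q$ is close to one, then for some signal structure it cannot be sustained at all (Theorem 5).
- This gives a necessary and sufficient condition whenever $1-q$ is polynomially small in $\Delta M$. For fixed $q$, the condition $\gamma\to\infty$ is necessary and $\gamma/\log(2\Delta M)\to\infty$ is sufficient (Corollary 6). We do not obtain an exact criterion between these two bounds, but we show that neither can be improved in general (Section 5.3).
- Common learning holds on Erdős–Rényi graphs with degree much larger than $\log n$ and density at most $1/2$. It also holds on non-amenable hyperbolic vertex-transitive graphs, such as regular trees (Section 6.1).
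- Common learning is not a quasi-isometry invariant (Section 6.2). It can fail on a Cayley graph whose balls grow like $r^4$ (Section 6.3).

### 1.2 Additional Related Work

Common learning was introduced by Cripps, Ely, Mailath and Samuelson [4] for agents who accumulate signals over time. Frick, Iijima and Ishii [7] determined its speed. Kajii and Morris [9] bound the probability of common $q$-belief on arbitrary information structures, but only for small $q$. The parallel theory for dependent signals over time begins with [5].

We borrow three things from [11]: the definition of network belief, the use of intersections of observation sets as test regions, and the induction along a path in Lemma 11. Their positive theorem takes a union bound over all test regions. It requires their number to be subexponential in $r$, which already fails on trees. Our main new step (Lemma 9) replaces the union bound with an invariant that records the order in which signals were acquired. We do not claim that the two sufficient conditions are formally nested.

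When everyone coordinates with everyone, depth is essentially the semi-ladder index of [6]. Describing a closed set by a few generators, as in Lemma 7, is familiar from the learning of intersection-closed classes [8].

## 2 Defining Network Belief

Let $G$ be a locally finite graph, with at least one edge, on a countable set of agents. Each agent $i$ has a conditional probability $\Pr[\,\cdot\mid i]$, given her information. Write $B_i^q(F)$ for the event that $\Pr[F\mid i]\ge q$. The next definition is that of [11], with the factional parameter $\mu$ of [2] added.

**Definition 1.** A family of events $(Y_i)$, each determined by the information of its agent, *sustains $(q,\mu)$-belief in $F$* if for every $i$
$$Y_i\subseteq B_i^q\big(F\cap\{Y_k\text{ occurs for at least a }\mu\text{ fraction of the neighbors }k\text{ of }i\}\big).\tag{1}$$

**Proposition 2.** There is a largest such family $(C_i^{q,\mu}(F))$, and it satisfies (1) with equality.

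*Proof.* Start with every $Y_i$ equal to the whole space, and repeatedly replace $Y_i$ by the right side of (1). The events decrease, and by induction they contain every sustaining family. Each agent has finitely many neighbors, so continuity of conditional probability shows that the limit satisfies (1) with equality. ∎

We take $\mu=1$ and write $C_i^q(F)$ until Section 5.2. Lowering $q$ or $\mu$ only enlarges these events.

Suppose $G$ is a finite complete graph. Then $\bigcap_iC_i^q(F)$ is a $q$-evident event on which everyone $q$-believes $F$, so on it $F$ is common $q$-belief in the sense of [10]. Conversely, let $E$ be a $q$-evident event on which everyone $q$-believes $F$. Then the events $B_i^q(E)\cap B_i^q(F)$ contain $E$ and sustain $(2q-1,1)$-belief in $F$. So our results include ordinary common belief.

## 3 Model

A *signal structure* consists of a finite set of states $\Theta$ with $|\Theta|\ge2$, a full-support prior $\pi$, and pairwise distinct laws on a measurable space, with strictly positive densities $p_\theta$. Nature draws $\theta$. It then draws an independent signal $s_v$ with density $p_\theta$ for each element $v$ of a countable set of *sites*. We write $\Pr_\theta$ and $\mathrm E_\theta$ for probability and expectation given $\theta$.

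A *network* consists of a connected coordination graph $G$ and, for each agent $i$, a finite nonempty *window* $W_i$ of sites. Agent $i$ observes the signals in $W_i$. Her beliefs are given at every realization by Bayes' formula. Let $\Delta$ be the maximum degree of $G$ and let $M=\sup_i|W_i|$.

In [2], the windows are the neighborhoods of a social graph. In the *ball model* of [11], $G$ is infinite, the sites are the agents, and $W_i$ is the ball of radius $r$ around $i$. Their signals are *binary with precision $p\in(\frac12,1)$*: there are equally likely states $H$ and $L$, and a signal is high with probability $p$ in $H$ and $1-p$ in $L$.

Consider the game in which yielding pays $0$. Revolting pays $1-q$ if the state is $\theta$ and a $\mu$ fraction of one's neighbors revolt, and pays $-q$ otherwise. By Proposition 2, the largest equilibrium has agent $i$ revolt exactly on $C_i^{q,\mu}(\theta)$. So $q/(1-q)$ measures the stakes that the network can bear.

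A sequence of networks *learns at confidence $(q_n)$* if $\inf_i\Pr_\theta[C_i^{q_n}(\theta)]\to1$ for every $\theta$. It has *common learning* if it learns at every constant confidence $q<1$. In the ball model the sequence is indexed by $r$.

**Definition 3.** A *region* of agent $i$ is either the empty set or a set $\bigcap_{k\in K}W_k$, where $K$ is a finite set of agents that contains $i$ and is connected in $G$. Let $\mathcal L_i$ be the family of regions of $i$.

The *height* $h_i(Q)$ of $Q\in\mathcal L_i$ is the largest number of nonempty regions in a chain with top element $Q$, so that $h_i(\emptyset)=0$. The *depth* of $i$ and the *grain* of the network are
$$\ell_i=h_i(W_i),\qquad \gamma=\inf_i\frac{|W_i|}{\ell_i}\ \ge 1.$$

### 3.1 Motivating Example

Let $n$ agents all coordinate with one another, and give each a binary signal. If everyone sees every signal, then the depth is $1$ and all beliefs are public. Now split the agents into pairs, and hide from each agent only her partner's signal. Every subset of a window becomes a region, so $\gamma=1$.

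**Proposition 4.** In this network, $C_i^q(H)=\emptyset$ for all $i$ whenever $q>1/(2-p)$.

*Proof.* Suppose not. Choose an agent $i$ and a realization in $C_i^q(H)$ so that the number of high signals she sees is as small as possible. She sees at least one, say at $v$. Let $k$ be the agent who does not see $v$.

Agent $i$ assigns probability at least $q(1-p)>1-q$ to her own missing signal being low. In that case $k$ sees fewer high signals than $i$, so $C_k^q(H)$ fails. This contradicts (1). ∎

So deleting a perfect matching from the complete social graph destroys common belief. Deleting half of all its edges at random does not, as Section 6.1 shows.

## 4 Applying the Grain: A Criterion for All Networks

**Theorem 5.** Let $\frac12\le q<1$.

**(a)** For every signal structure there is a constant $c>0$ such that, in every network with $\log\frac{\Delta M}{1-q}\le c\gamma$,
$$\Pr\nolimits_\theta\big[C_i^q(\theta)\big]\ \ge\ 1-\frac{1-q}{2\Delta M^2}\qquad\text{for all }i\text{ and }\theta .$$

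**(b)** For every $\varepsilon>0$ there are a signal structure with states $H,L$ and a constant $q_0<1$ such that, if $q\ge q_0$, then in every network with $\log\frac1{1-q}\ge\varepsilon\gamma$,
$$C_i^q(H)=\emptyset\qquad\text{for all }i.$$

**Corollary 6.** Consider a sequence of networks with finite $\Delta_n$ and $M_n$.

1. Suppose that $q_n\to1$ and $1-q_n\le(\Delta_nM_n)^{-b}$ for some fixed $b>0$. The sequence learns at confidence $(q_n)$ for every signal structure if and only if $\log\frac1{1-q_n}=o(\gamma_n)$.
2. The sequence has common learning for every signal structure if $\gamma_n/\log(2\Delta_nM_n)\to\infty$, and only if $\gamma_n\to\infty$.

We first establish the lemmas behind each half of the theorem, and then combine them.

### 4.1 Sustaining Belief

**Lemma 7.**

1. $\mathcal L_i$ contains $W_i$ and is closed under intersection.
2. If $i$ and $k$ are neighbors and $Q\in\mathcal L_k$, then $Q\cap W_i\in\mathcal L_i\cap\mathcal L_k$. In particular, $i$ and $k$ have the same regions inside $W_i\cap W_k$, with the same heights.
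3. For $Q'\in\mathcal L_i$ and $d\ge1$, at most $M^d$ regions $Q\in\mathcal L_i$ contain $Q'$ and have height $h_i(Q')+d$.

*Proof.* The union of two connected sets containing $i$ is connected, which gives (1). Adding $i$ to a connected set containing its neighbor $k$ keeps it connected, which gives (2).

For (3), start from $Q'$. Repeatedly choose a site of $Q$ outside the current region, and pass to the smallest region containing both the current region and that site. The height rises at each step, so we reach $Q$ within $d$ steps. Thus $Q$ is determined by $Q'$ and a nonempty set of at most $d$ sites of $W_i$. There are at most $M^d$ such sets. ∎

Fix the state $\theta$ and a network with finite $\Delta$ and $M$. For $\theta'\ne\theta$, let $\rho_{\theta'}=\int\sqrt{p_\theta p_{\theta'}}<1$. Choose $\kappa>0$ so that all these numbers, over all pairs of distinct states, are at most $e^{-\kappa}$. Let $\pi_0$ be the smallest prior probability of a state.

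We measure the evidence against $\theta$ in a finite set $Q$ of sites by
$$f(Q)=\frac1{|\Theta|-1}\sum_{\theta'\neq\theta}\ \prod_{v\in Q}\frac1{\rho_{\theta'}}\sqrt{\frac{p_{\theta'}(s_v)}{p_\theta(s_v)}} .$$
The factors in each product are independent and have mean one under $\Pr_\theta$. Hence $f(\emptyset)=1$ and
$$\mathrm E_\theta\big[f(Q)\mid (s_v)_{v\in W_i}\big]=f(Q\cap W_i).\tag{2}$$

It is tempting to require that $f$ be small on every region. But an agent may have very many regions close to the limit, and her neighbor's extra signals will then push one of them over. Bounding the sum over all regions does not work either, because the sum can grow a little at each step of an arbitrarily long chain of reasoning. We therefore give each site a date, and bound a separate sum for each date and each height. Put
$$B=\frac{4\Delta M^3}{(1-q)\pi_0^2}.$$

Call agent $i$ *calm* if there is a function $\tau:W_i\to\mathbb N$ such that, for all $t\in\mathbb N$ and $h\ge1$,
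$$\sum\Big\{f(Q):Q\in\mathcal L_i,\ h_i(Q)=h,\ \max_{v\in Q}\tau(v)=t\Big\}\ \le\ B^h.\tag{3}$$
The function $\tau$ may depend on her signals. Only the ordering it induces matters, so being calm is a measurable event determined by her information.

**Lemma 8.** $\Pr_\theta[i\text{ is not calm}]\le 2M/B$.

*Proof.* Take $\tau$ constant. By Lemma 7(3) with $Q'=\emptyset$, there are at most $M^h$ regions of height $h$, and each has $\mathrm E_\theta f(Q)=1$. By Markov's inequality, (3) fails for some $h$ with probability at most $\sum_{h\ge1}(M/B)^h\le2M/B$. ∎

**Lemma 9.** Fix any signals of agent $i$ at which she is calm. Given these signals and $\theta$, the probability that some neighbor of $i$ is not calm is at most $(1-q)/2$.

*Proof.* Let $\tau$ witness that $i$ is calm, and let $k$ be a neighbor. Define $\tau'$ on $W_k$ to agree with $\tau$ on $W_i\cap W_k$, and to equal $t^*=1+\max\tau$ on $W_k\setminus W_i$. We check (3) for $k$ and $\tau'$.

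For $t\ne t^*$, every region in the sum lies inside $W_i$. By Lemma 7(2), it also appears in the corresponding sum for $i$. So (3) holds with certainty.

For $t=t^*$, let $S_h$ be the sum at height $h$. Each region $Q$ in this sum strictly contains $Q'=Q\cap W_i$. By Lemma 7(2), $Q'$ is a region of both agents, and it has height $h-d$ for some $1\le d\le h$. By Lemma 7(3), each $Q'$ arises from at most $M^d$ such regions $Q$.

Since $\tau$ takes at most $M$ values, (3) gives
$$\sum_{Q'\in\mathcal L_i:\ h_i(Q')=g}f(Q')\le MB^g\qquad\text{for every }g\ge0 .$$
Combining these facts with (2),
$$\mathrm E_\theta\big[S_h\mid (s_v)_{v\in W_i}\big]\le\sum_{d=1}^hM^d\cdot MB^{h-d}\le2M^2B^{h-1}.$$
So $S_h>B^h$ has conditional probability at most $2M^2/B$. There are at most $M$ heights and at most $\Delta$ neighbors, and $2\Delta M^3/B\le(1-q)/2$. ∎

**Lemma 10.** Suppose that $2\log B\le\kappa\gamma$. Then a calm agent assigns probability at least $1-(1-q)/2$ to $\theta$.

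*Proof.* By (3), $f(W_i)\le B^{\ell_i}$. Each product in the definition of $f(W_i)$ is at most $|\Theta|f(W_i)$, and $|\Theta|\le1/\pi_0$. The posterior odds against $\theta$ are therefore
$$\sum_{\theta'\ne\theta}\frac{\pi(\theta')}{\pi(\theta)}\prod_{v\in W_i}\frac{p_{\theta'}(s_v)}{p_\theta(s_v)}\ \le\ \pi_0^{-3}\,e^{-2\kappa|W_i|}B^{2\ell_i}.$$
We have $\kappa|W_i|\ge2\ell_i\log B\ge(\ell_i+1)\log B$. So the odds are at most $\pi_0^{-3}B^{-2}\le(1-q)/2$. ∎

### 4.2 Unraveling Belief

Consider a walk $j=k_0,k_1,\dots,k_T$ in $G$. A site of $W_j$ *exits at time $t$* if $k_t$ is the first agent on the walk who does not see it. Let $A_t$ be the set of sites that exit at time $t$.

The next lemma differs from the bottleneck argument of [11] in one respect. Only the signals in $A_t$ need to be controlled, however much else the two agents at step $t$ fail to share.

**Lemma 11.** Let $q>\frac12$. For $1\le t\le T$, let $E_t$ be an event determined by the signals in $A_t$, with $\Pr_H[E_t]>(1-q)/q$. Suppose that on $E_1\cap\dots\cap E_T$ agent $j$ assigns probability less than $q$ to $H$. Then $C_i^q(H)=\emptyset$ for all $i$.

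*Proof.* Write $C_i=C_i^q(H)$ and $D_t=E_{t+1}\cap\dots\cap E_T$. We show by induction that $C_{k_t}\cap D_t=\emptyset$. The case $t=0$ follows from the hypothesis.

Let $t\ge1$, and take a realization in $C_{k_t}\cap D_t$. Agent $k_t$ sees $A_{t+1},\dots,A_T$, so she is certain of $D_t$. She sees nothing in $A_t$, so she assigns probability at least $q\Pr_H[E_t]>1-q$ to $E_t$, and hence to $D_{t-1}$. By induction, $D_{t-1}$ is disjoint from $C_{k_{t-1}}$. But by (1) she assigns probability at least $q$ to $C_{k_{t-1}}$, a contradiction.

Thus $C_{k_T}=\emptyset$. By (1), emptiness passes from an agent to her neighbors, and $G$ is connected. ∎

**Lemma 12.** From every agent $j$ there is a walk with at least $\ell_j-1$ nonempty sets $A_t$. In the ball model there is a walk with at least $\ell_j$ nonempty sets $A_t$, on which every site of $W_j$ exits.

*Proof.* Let $\emptyset\ne Q_1\subsetneq\dots\subsetneq Q_{\ell_j}=W_j$ be a longest chain, and let $K_u$ be a connected set defining $Q_u$. For $u=\ell_j-1,\dots,1$ in turn, tour all of $K_u$ without leaving it, and return to $j$. The sites of $Q_{u+1}\setminus Q_u$ exit during the tour of $K_u$, and not earlier. In the ball model, finish by walking to distance $2r+1$ from $j$, which makes $Q_1$ exit. ∎

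### 4.3 Proofs of the Main Results

*Proof of Theorem 5.* (a) Since $q\ge\frac12$,
$$\log B\le\big(3+\log_2(4/\pi_0^2)\big)\log\tfrac{\Delta M}{1-q}.$$
So for a suitable $c$, depending only on $\kappa$ and $\pi_0$, the hypothesis implies $2\log B\le\kappa\gamma$.

By Lemmas 9 and 10, a calm agent assigns probability at least $(1-\frac{1-q}2)^2\ge q$ to the event that the state is $\theta$ and all her neighbors are calm. The events "$i$ is calm" therefore sustain $(q,1)$-belief in $\theta$, and so they are contained in the events $C_i^q(\theta)$. Lemma 8 gives the stated bound.

(b) Let $\eta=\min(\varepsilon/8,1/2)$. Take equally likely states and signals in $\{0,1,2,\dots\}$. For $u\ge1$ let
$$p_H(u)=\eta e^{-2u},\qquad p_L(u)=\eta e^{-u},$$
and put the remaining mass on $0$. The log-likelihood ratio $\log(p_H/p_L)$ equals $-u$ at $u\ge1$. At $0$ it is at most $-\log(1-\frac{\eta}{e-1})\le\eta$.

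Put $m=\log\frac1{1-q}$ and $u=\lfloor m/3\rfloor$. Choose $q_0>\frac12$ so that $q\ge q_0$ implies $u\ge m/4$ and $(1-q)/q<\eta e^{-2u}$. Pick an agent $j$ with $|W_j|\le2\gamma\ell_j$. Then $u\ell_j\ge\varepsilon|W_j|/8\ge\eta|W_j|$.

Take the walk from Lemma 12. For each nonempty $A_t$, let $E_t$ be the event that one chosen site of $A_t$ has signal $u$. For empty $A_t$, let $E_t$ be the sure event. On $\bigcap_tE_t$, the log-odds that $j$ gives to $H$ are at most
$$\eta|W_j|-u(\ell_j-1)\le u<\log\tfrac q{1-q}.$$
Lemma 11 applies. ∎

*Proof of Corollary 6.* In (1), $\log\frac{\Delta_nM_n}{1-q_n}\le(1+\frac1b)\log\frac1{1-q_n}$, so sufficiency follows from Theorem 5(a). If the condition fails, then $\log\frac1{1-q_n}\ge\varepsilon\gamma_n$ along a subsequence for some $\varepsilon>0$, and Theorem 5(b) applies.

In (2), sufficiency follows from Theorem 5(a), because $M_n\ge\gamma_n\to\infty$. If $\gamma_n$ is bounded along a subsequence, apply Theorem 5(b) with $\varepsilon=1$ and a fixed $q$ close enough to one. ∎

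## 5 Broadening the Setting

### 5.1 Binary Signals

In the ball model, the necessary condition $\gamma\to\infty$ is already forced by the signals used in [11].

**Proposition 13.** In the ball model with binary signals of precision $p$, common learning fails if $\liminf_r\gamma_r<1/(2p-1)$.

*Proof.* For each $s\ge1$, the probability that a binomial variable with parameters $s$ and $p$ is at most $ps-\frac12$ is positive. It tends to $\frac12$ as $s\to\infty$, so it is bounded below by some $a>0$. Fix $q>\frac12$ with $(1-q)/q<a$.

For infinitely many $r$, some agent $j$ has $\ell_j>(2p-1)|W_j|$. Take the second walk in Lemma 12. For nonempty $A_t$, let $E_t$ say that $A_t$ contains at most $p|A_t|-\frac12$ high signals. On $\bigcap_tE_t$, agent $j$ sees at most $p|W_j|-\ell_j/2<|W_j|/2$ high signals, so she considers $H$ less likely than $L$. Apply Lemma 11. ∎

### 5.2 Factional Belief

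Let $G'$ be a spanning subgraph of $G$ in which every agent keeps at least a $\mu$ fraction of her neighbors. A family that sustains $(q,1)$-belief on $G'$ sustains $(q,\mu)$-belief on $G$. The proof of Theorem 5(a) did not use connectedness. So *Theorem 5(a) holds for $(q,\mu)$-belief, with the grain computed in any such $G'$.*

This shows what the relaxation in [2] can buy. Place $n$ agents on a cycle. Let each see an arc of $N$ signals centered at herself, where $\log n\ll N\ll n$, and let $G$ be complete. Then $\gamma=1$, so common learning fails for some signal structure.

Now delete the edges between agents whose arcs overlap. Each agent loses an $o(1)$ fraction of her neighbors, and every depth becomes $1$. The grain rises to $N$. So for every signal structure and all $q,\mu<1$, the state is $(q,\mu)$-believed with probability tending to one.

### 5.3 The Logarithm Cannot Be Removed

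The next two examples use general windows, not balls.

**Proposition 14.**

1. There are networks with $\Delta\le3$, $M\to\infty$ and $\gamma=\Omega(\log M)$ in which $C_i^{2/3}(H)=\emptyset$ for all $i$, for binary signals of precision $3/4$.
2. There are networks with $\Delta=2$ that have common learning for every signal structure, although $\gamma\to\infty$ arbitrarily slowly relative to $M$.

*Proof.* In both examples the sites are divided into blocks of size $s\to\infty$. Every window is a union of blocks, so $\gamma\ge s$.

(1) Take $2\cdot4^s$ blocks, and let $G$ be a binary tree. Internal agents see every block. There is one leaf for each set of $4^s$ blocks, and that leaf sees exactly those blocks.

If a neighbor's window lies inside $W_i$, then by (1) the event $C_i^q(H)$ implies that neighbor's event. In particular, all internal agents have the same event $C$. Suppose that $C$ is nonempty. Choose a realization in $C$ with as many all-low blocks as possible. There are fewer than $4^s$ of them, since $H$ is more likely than $L$ on $C$.

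Take a leaf that sees all of these blocks. Her event occurs at this realization. She assigns probability at least $\frac23(1-e^{-1})>\frac13$ to there being an all-low block among the $4^s$ blocks she does not see. In that case $C$ fails, by maximality. This contradicts (1). So $C$ is empty, and hence so are the events of the leaves.

(2) Let $G$ be the line $\mathbb Z$, and let agent $i$ see blocks $i+1,\dots,i+n$, where $n=n(s)$ is arbitrary. Then $\gamma=s$ and $M=ns$. We argue as in [11]. For $\theta'\ne\theta$, let $g_{\theta'}(Q)=\prod_{v\in Q}\sqrt{p_{\theta'}(s_v)/p_\theta(s_v)}$, which has mean at most $e^{-\kappa|Q|}$ under $\Pr_\theta$.

Let $Y_i$ be the event that $g_{\theta'}(Q)\le e^{\kappa M/4-\kappa|Q|/2}$ for every $\theta'\neq\theta$ and every run $Q$ of consecutive blocks in $W_i$. It fails with probability at most $|\Theta|n^2e^{-\kappa M/4}\to0$. On $Y_i$, the posterior of $\theta$ tends to one.

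On $Y_i$, a neighbor's event also holds, unless her one new block has $g_{\theta'}>e^{-\kappa s/2}$ for some $\theta'$. This has probability at most $|\Theta|e^{-\kappa s/2}\to0$. So for each $q<1$, the events $Y_i$ sustain $(q,1)$-belief in $\theta$ once $s$ is large. ∎

## 6 Particular Networks

### 6.1 Networks That Learn

**Lemma 15.** If no $t$ agents all see the same $t$ sites, then every depth is at most $2t-2$.

*Proof.* Let $Q_1\subsetneq\dots\subsetneq Q_{2t-1}$ be nonempty regions of one agent. Each $Q_u$ is an intersection of windows, so the set of agents who see all of $Q_u$ strictly shrinks as $u$ grows. Hence $Q_t$ has at least $t$ sites and at least $t$ observers. ∎

**Proposition 16.** The following have common learning for every signal structure.

1. The ball model on $\mathbb Z^d$, for $d\ge2$.
2. The ball model on any non-amenable, Gromov-hyperbolic, vertex-transitive graph.
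3. With probability tending to one over the graph: $n$ agents who all coordinate with one another, and whose windows are the closed neighborhoods of an Erdős–Rényi graph with edge probability $p_e\le\frac12$, where $np_e/\log n\to\infty$.

For binary signals, part (1) is due to [11].

*Proof.* We check the sufficient condition of Corollary 6(2).

(1) Balls are intersections of half-spaces with normals $\sigma\in\{\pm1\}^d$. So a nonempty region $Q$ is determined by the $2^d$ integers $\max_{x\in Q}\sigma\cdot x$. Each takes at most $2r+1$ values and is monotone along a chain. Hence $\ell_i\le2^{d+1}r+1$ and $\gamma=\Omega(r^{d-1})$, while $\log M=O(\log r)$.

(2) Hyperbolicity means that, for some $\delta$ and all vertices $w,x,y,z$,
$$d(w,x)+d(y,z)\le\max\{d(w,y)+d(x,z),\ d(w,z)+d(x,y)\}+2\delta .$$
Suppose that every agent in a finite set $K$ sees every site in $Q$. Then $\operatorname{diam}K+\operatorname{diam}Q\le2r+2\delta$, so one of the two sets has diameter at most $r+\delta$. Apply the same inequality to a diametral pair of that set, a midpoint of the pair, and any other point of the set. This shows that the set lies in a ball of radius $r/2+3\delta+1$.

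By Lemma 15, each depth is at most twice the size of such a ball. By non-amenability, increasing the radius by one multiplies the size of a ball by at least a fixed factor greater than one. So $\gamma=e^{\Omega(r)}$, while $\log M=O(r)$.

(3) Let $t=\lceil3\log n/\log(1/p_e)\rceil$. The expected number of copies of $K_{t,t}$ is at most $(n^2p_e^t)^t\to0$. If $2t$ agents saw the same $2t$ sites, there would be such a copy. So with high probability all depths are at most $4t$, and all degrees are $(1+o(1))np_e$.

If $np_e\le\sqrt n$, then $t\le6$. Otherwise $t=O(\log n)$. In both cases $\gamma/\log n\to\infty$. ∎

In part (3), the error bound in Theorem 5(a) can be summed over all $n$ agents. So the state becomes common $q$-belief in the entire population.

### 6.2 Quasi-Isometry

**Theorem 17.** There is a bounded-degree graph, quasi-isometric to $\mathbb Z^2$, whose ball model fails to have common learning for binary signals of every precision.

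Together with Proposition 16(1), this answers the quasi-isometry question of [11] in the negative.

*Proof.* Take two copies of the grid $\mathbb Z^2$, which we call layers $0$ and $1$. Join the two copies of $(x_1,x_2)$ by an edge if $x_1=x_2$, and by a path of length two otherwise. For each $w\in\{2^{2^n}:n\ge1\}$, let
$$R_w=\{x\text{ in layer }1:\ 0\le x_2<w,\ \ 2w\le x_1+x_2<3w\},$$
and attach $60$ leaves to every vertex of $R_w$. Layer $0$ is isometrically embedded, and every vertex is within distance $3$ of it. So the graph is quasi-isometric to $\mathbb Z^2$.

Fix $w$ and let $r=3w+2$. For $0\le a,u\le w$, let $k(a,u)$ be the vertex $(u,-a-u)$ of layer $0$. It lies coordinatewise below every $x\in R_w$. A monotone path between the two can change layers on the diagonal exactly when $u\le x_2$. Hence
$$d\big(k(a,u),x\big)=x_1+x_2+a+1+\mathbf 1\{u>x_2\}.$$
So $k(a,u)$ sees the leaves of $x$ exactly when
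$$x_1+x_2<3w-a,\qquad\text{or}\qquad x_1+x_2=3w-a\ \text{ and }\ x_2\ge u .$$

Start at $j=k(0,0)$, who sees all the leaves of $R_w$. For $a=1,\dots,w$ in turn, step to $k(a,0)$ and follow the path
$$k(a,0),\ k(a-1,1),\ k(a,1),\ k(a-1,2),\ k(a,2),\ \dots,\ k(a,w).$$
Then retrace this path to $k(a,0)$. The leaves of the vertex with $x_1+x_2=3w-a$ and $x_2=u$ exit on the first arrival at $k(a,u+1)$. So every leaf of $R_w$ exits, and at most $60$ of them exit at any one time.

The window of $j$ contains these $60w^2$ leaves. It contains at most $3(2r^2+2r+1)=54w^2+O(w)$ vertices that are not leaves, and $O(w)$ other leaves. For large $w$, the leaves of $R_w$ are therefore a majority of the window.

Let $E_t$ say that all leaves of $R_w$ in $A_t$ have low signals. Then $\Pr_H[E_t]\ge(1-p)^{60}$, and on $\bigcap_tE_t$ agent $j$ considers $H$ less likely than $L$. If $(1-q)/q<(1-p)^{60}$, Lemma 11 gives $C_i^q(H)=\emptyset$ for all $i$. This happens for infinitely many $r$. ∎

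### 6.3 A Homogeneous Network That Does Not Learn

The *Heisenberg graph* has vertex set $\mathbb Z^3$ and edges
$$(x,y,z)\sim(x,y+1,z),\qquad(x,y,z)\sim(x+1,y,z+y).$$
It is the standard Cayley graph of the discrete Heisenberg group, and its balls have size $\Theta(r^4)$.

**Theorem 18.** The ball model on the Heisenberg graph has $\liminf_r\gamma_r<\infty$. Hence common learning fails for binary signals of every precision sufficiently close to $\frac12$.

The second statement follows from the first by Proposition 13. The first is proved in Appendix A. The idea is that a ball of the grid has finitely many face directions, so signals are crossed out a whole face at a time. Heisenberg balls can meet at many angles, which allows signals to be crossed out one at a time.

## 7 Discussion

The proof of Theorem 5 compares two kinds of doubt. One travels along a single fixed walk, as in the electronic mail game. The other branches and adapts to the signals it meets. Against the worst signal structure, the second kind is no stronger than the first, up to constants and an additive $\log(\Delta M)$ in the logarithm of the stakes. This is why a parameter defined by walks controls the whole hierarchy of beliefs.

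### 7.1 Open Questions and Future Work

1. At fixed confidence, the range in which $\gamma\to\infty$ but $\gamma=O(\log(\Delta M))$ remains undecided. By Proposition 14, a criterion there needs more information than the grain. Does this range occur on any vertex-transitive graph?
2. Section 5.2 gives a sufficient condition for factional belief. Is there a converse when $\mu$ is bounded away from one?

## A Proof of Theorem 18

We need one case of Blachère's distance formula [1], and we prove it here.

**Claim.** Let $k=(\alpha,\beta,\zeta)$, $v=(x,y,z)$ and $X=x-\alpha$. Suppose that $X\ge r/2$ and $z-\zeta\ge X\max(\beta,y)$. Put
$$D(k,v)=X+2\Big\lceil\frac{z-\zeta}X\Big\rceil-\beta-y .$$
Then $d(k,v)\le D(k,v)$, and $k$ sees $v$ if and only if $D(k,v)\le r$.

*Proof of Claim.* View a path in the plane of the first two coordinates. A step right at level $y$ adds $y$ to the third coordinate, and a step left subtracts $y$.

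Go up to level $\lceil(z-\zeta)/X\rceil$ and take $X$ steps right. If $(z-\zeta)/X$ is not an integer, drop one level at the appropriate point along the way. Then go down to level $y$. This path reaches $v$ in $D(k,v)$ steps.

Conversely, take a path from $k$ to $v$ of length at most $r$. Suppose it has $e$ steps left, highest level $y^+$ and lowest level $y^-$. Then $y^+-y^-\le r-X\le X$, so
$$z-\zeta\le(X+e)y^+-ey^-\le X(y^++e).$$
The length of the path is at least $X+2e+2y^+-\beta-y\ge D(k,v)$. ∎

Fix a small $\varepsilon>0$, and let $r$ be a large multiple of $8$. The implied constants below are absolute. For a site $v=(x,y,z)$, put
$$\xi=x-\tfrac{3r}4,\qquad\Phi(v)=2z-x(r-x+y)+\xi^2+y^2 .$$
Let $R$ be the set of sites such that $\xi$ and $y$ are even, $|\xi|,|y|\le\varepsilon r$, and $-\varepsilon r^2\le\Phi\le0$. Then $|R|=\Omega(\varepsilon^3r^4)$. On $R$, the value $\Phi$ is even and $z=3r^2/32+O(\varepsilon r^2)$.

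Let $b=\lfloor r/20\rfloor$. Consider any agent $k$ with $\alpha=O(\varepsilon r)$, $\zeta=O(\varepsilon r^2)$ and $-O(\varepsilon r)\le\beta\le b$. For $v\in R$ we have $(z-\zeta)/X=r/8+O(\varepsilon r)$. So the Claim applies, and
$$D(k,v)=r-\beta+O(\varepsilon r).\tag{4}$$

**An agent who misses one site.** Fix $v_0\in R$, with coordinates $\xi_0$ and $y_0$. Set $\alpha=2y_0$ and $\beta=-2\xi_0-4y_0$. For $v\in R$, the number $r-X+\beta+y$ is even. So $D(k,v)\le r$ is equivalent to $2(z-\zeta)\le X(r-X+\beta+y)$. Expanding, this becomes
$$\Phi(v)-(\xi-\xi_0)^2-(y-y_0)^2\le2\zeta-c_0,$$
where $c_0=\alpha(r+\alpha+\beta)+\frac{3r}2\xi_0+\xi_0^2+y_0^2$ is an even integer of size $O(\varepsilon r^2)$.

Choose $\zeta$ so that the right side equals $\Phi(v_0)-2$. Then $\zeta=O(\varepsilon r^2)$. Among the sites of $R$ with $\Phi\le\Phi(v_0)$, the resulting agent misses $v_0$ and sees all the others.

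**Connecting her to a fixed agent.** Let $j=(0,b,0)$. First raise $\beta$ to $b$, one step at a time. This only decreases $D$, so no site of $R$ that she saw is lost along the way.

Next go from $(\alpha,b,\zeta)$ to $j$. This takes $|\alpha|$ horizontal steps, followed by loops enclosing area $O(\varepsilon r^2)$, for a total of $O(\sqrt\varepsilon\,r)$ steps. By (4), every site of $R$ is within distance $r-b+O(\varepsilon r)$ of $j$. So if $\varepsilon$ is small enough, every agent on this second part of the path sees all of $R$.

We have found, for each $v_0\in R$, a region of $j$ that omits $v_0$ and contains every other site of $R$ with $\Phi\le\Phi(v_0)$. List $R$ in order of nonincreasing $\Phi$, and intersect these regions one after another. This gives a strictly decreasing chain, so $\ell_j\ge|R|=\Omega(\varepsilon^3r^4)$. Since $|W_j|=O(r^4)$, the grain is bounded along these radii. ∎
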